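\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\zz}{\langle z\rangle}

\begin{document}
\title{A short construction of bubbling solutions for mean field equations with variable intensities on compact Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of Figueroa's theorem on sign-changing bubbling solutions of the asymmetric sinh-Poisson mean field equation. The proof needs neither an expansion of the energy nor a linear theory depending on the concentration scales. The two parameters may approach their critical values at unrelated rates, and the same argument covers the case in which all bubbles have the same sign.
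\end{abstract}

\section{Introduction}

Throughout, $(S,g)$ is a closed connected Riemann surface with area $|S|$ and Gaussian curvature $K$. We study the equation
\begin{equation}\label{eq}
-\Delta_g u=\la_1\left(\frac{V_1e^{u}}{\int_S V_1e^{u}dv_g}-\frac1{|S|}\right)-\la_2\tau\left(\frac{V_2e^{-\tau u}}{\int_S V_2e^{-\tau u}dv_g}-\frac1{|S|}\right)
\end{equation}
for positive numbers $\la_1,\la_2,\tau$ and smooth functions $V_1,V_2\ge0$. It comes from Onsager's statistical theory of point vortices when two intensities of opposite sign are present \cite{O,SS}. Put $\al_1=1$ and $\al_2=-\tau$, and let $\bar u$ be the average of $u$. The solutions of \eqref{eq} are the critical points of
\[
J(u)=\frac12\int_S|\nabla u|_g^2\,dv_g-\sum_{k=1}^2\la_k\log\int_S V_ke^{\al_k(u-\bar u)}dv_g .
\]

For equations with one exponential, concentrating solutions were built in planar domains in \cite{BP,DKM,EGP}, and on surfaces by Chen and Lin \cite{CL2} and by Esposito and Figueroa \cite{EF}. Sign-changing ones were found in planar domains in \cite{BaPi} for $\tau=1$ and in \cite{PR} for asymmetric exponents. Figueroa \cite{F} treated \eqref{eq} by adapting the Lyapunov--Schmidt reduction and the energy expansion of \cite{EF}. The same method underlies recent work on problems with boundary \cite{HBA,BCHW}. Our purpose is to prove the main theorem of \cite{F} by a simpler route.

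To state it, fix isothermal charts $y_q$ centered at the points $q\in S$, in which $g=e^{\hat\varphi_q}|dy|^2$ with $\hat\varphi_q(0)=0$ and $\nabla\hat\varphi_q(0)=0$. Write $B_r=\{|y|<r\}$ and $B_r(q)=y_q^{-1}(B_r)$. Let $G(\cdot,q)$ be the solution of $-\Delta_gG=\de_q-|S|^{-1}$ with zero average, and let $H(x,q)=G(x,q)+\frac1{2\pi}\log|y_q(x)|$ for $x$ near $q$.

Given $m=m_1+m_2$, set $\J_1=\{1,\dots,m_1\}$, $\J_2=\{m_1+1,\dots,m\}$, and $a_j=\al_k$ for $j\in\J_k$. Let $\Xi$ be the set of $m$-tuples of distinct points of $\{V_1>0\}\cap\{V_2>0\}$. For $\xi\in\Xi$ define
\[
\Gamma=\sum_{j=1}^m\frac{8\pi}{a_j}G(\cdot,\xi_j),\qquad
\rho_j=|y_{\xi_j}|^4\,V_ke^{\al_k\Gamma}\quad(j\in\J_k).
\]
The function $\rho_j$ is smooth and positive near $\xi_j$. The theorem involves the three functions
\begin{align*}
\varphi_m^*(\xi)&=\sum_{k=1}^2\sum_{j\in\J_k}\frac1{a_j^2}\Big[\frac{\log V_k(\xi_j)}{4\pi}+H(\xi_j,\xi_j)\Big]+\sum_{i\ne j}\frac{G(\xi_i,\xi_j)}{a_ia_j},\\
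A_k^*(\xi)&=4\pi\sum_{j\in\J_k}(\Delta_g\rho_j-2K\rho_j)(\xi_j),\\
B_k^*(\xi)&=-2\pi\sum_{j\in\J_k}(\Delta_g\rho_j-2K\rho_j)(\xi_j)\log\rho_j(\xi_j)-\frac{A_k^*(\xi)}2\\
&\quad+\lim_{\varrho\to0}\Big[8\int_{S\setminus\bigcup_{j\in\J_k}B_\varrho(\xi_j)}V_ke^{\al_k\Gamma}dv_g-\frac{8\pi}{\varrho^2}\sum_{j\in\J_k}\rho_j(\xi_j)-A_k^*(\xi)\log\frac1\varrho\Big].
\end{align*}
(The introduction of \cite{F} has $V_1$ in the last integral for both values of $k$. Section 5 of that paper shows that $V_k$ is meant.) Following Li \cite{Li}, a compact set $\DD\subset\Xi$ of critical points of $\varphi_m^*$ is called \emph{stable} if, for each compact neighborhood $U$ of $\DD$, every function sufficiently close to $\varphi_m^*$ in $C^1(U)$ has a critical point in $U$.

\begin{theo}[{\cite[Theorem 1.1]{F}}]\label{main}
Let $m_1,m_2\ge1$, let $\DD$ be a stable critical set of $\varphi_m^*$, and let $\sigma_1,\sigma_2\in\{1,-1\}$. Suppose that for $k=1,2$ and for each $\xi$ in a neighborhood of $\DD$,
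\begin{equation}\label{cond}
\text{either}\quad\sigma_kA_k^*(\xi)>0,\qquad\text{or}\quad A_k^*(\xi)=0\ \text{ and }\ \sigma_kB_k^*(\xi)>0 .
\end{equation}
Then there is $\ep_0>0$ such that, for all $\ep=(\ep_1,\ep_2)\in(0,\ep_0)^2$, equation \eqref{eq} with
\[
\la_1=8\pi m_1+\sigma_1\ep_1,\qquad\la_2\tau^2=8\pi m_2+\sigma_2\ep_2
\]
has a solution $u_\ep$ with the following property. Every sequence $\ep\to0$ has a subsequence along which, for some $(q_1,\dots,q_m)\in\DD$,
\begin{equation}\label{conc}
\frac{\la_k\al_k^2V_ke^{\al_ku_\ep}}{\int_SV_ke^{\al_ku_\ep}dv_g}\rightharpoonup8\pi\sum_{j\in\J_k}\de_{q_j}\quad\text{as measures},\qquad k=1,2.
\end{equation}
\end{theo}

The second theorem of \cite{F} requires no further work.

\begin{theo}[{\cite[Theorem 1.2]{F}}]\label{main0}
Let $m_1\ge1$, $m_2=0$ and $\sigma_2=1$. If \eqref{cond} holds for $k=1$ near a stable critical set $\DD$, then the conclusion of Theorem \ref{main} holds. For $k=2$ the left side of \eqref{conc} tends to zero uniformly.
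\end{theo}

The proof in \cite{F}, which relies on \cite{EF} at most steps, inverts a scale-dependent linearized operator by a blow-up argument. It then expands the energy to second order in the scale, together with two derivatives in the dilation parameters. Three choices let us avoid this work.

\begin{enumerate}
\item We split the unknown into inner and outer parts, so that only $\Delta_{\mathbb S^2}+2$ and $\Delta_g$ are inverted. The Lagrange multipliers are linear functions times the bubble density. They absorb the whole first-order error, so no remainder involves $\nabla\varphi_m^*$.
\item We determine the scales by prescribing the two masses, which are computed by one integration by parts. We then need only the leading term of the gradient of the reduced energy.
\item We use the reciprocals of the logarithms of the scales, suitably shifted, as variables. The mass equations become a strongly monotone system under either alternative in \eqref{cond}.
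\end{enumerate}

The argument written in \cite{F} uses one small parameter and takes $\ep_1=\ep_2$. Ours gives the whole square $(0,\ep_0)^2$, as the statement requires.

Several tools are borrowed. The inner--outer splitting around Liouville bubbles, and inner linear theories like Proposition \ref{linear}, appear in the work of D\'avila, del Pino, Musso and Wei \cite{DDMW,DDMW2}. Gluing such bubbles in weighted H\"older spaces goes back to Baraket and Pacard \cite{BP}. Computing the mass by testing against the dilation mode follows Chen and Lin \cite{CL1}; for the second coefficient see \cite{CCL,EF,BJLY}. The change of variables in (3) is essentially the exponential gluing profile of Hofer, Wysocki and Zehnder \cite{HWZ}. As in \cite{EF,F}, the scales are eliminated before stability is used.

Section \ref{sex} recalls some consequences. Section \ref{sapp} introduces the ansatz and estimates its terms. Section \ref{sred} states four propositions and derives Theorem \ref{main} from them. Two of them are proved in Section \ref{sen} and the other two in the appendices. Theorem \ref{main0} is proved in Section \ref{szero}.

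\section{Consequences and examples}\label{sex}

The normalization of the charts gives $|y_q(x)|=d\,(1+O(d^2))$ with $d=\operatorname{dist}(x,q)$. Since $G$ is symmetric, $H(x,q)-H(q,x)=O(d^2)$. Differentiating $\varphi_m^*$, we therefore obtain
\begin{equation}\label{grad}
\nabla\log\rho_j(\xi_j)=4\pi a_j^2\,\nabla_{\xi_j}\varphi_m^*(\xi).
\end{equation}
In particular, at a critical point of $\varphi_m^*$,
\[
A_k^*(\xi)=4\pi\sum_{j\in\J_k}\rho_j(\xi_j)\Big[\Delta_g\log V_k(\xi_j)+\frac{8\pi\al_k}{|S|}\Big(m_1-\frac{m_2}\tau\Big)-2K(\xi_j)\Big].
\]
By continuity, \eqref{cond} holds near $\DD$ as soon as $\sigma_kA_k^*>0$ on $\DD$.

Here are two examples from \cite{F}. Let $V_1=V_2=1$ and $m_1=m_2=1$. Then $\varphi_2^*\to-\infty$ at the diagonal, so its maximum points form a stable critical set. On the round sphere, Theorem \ref{main} applies with $\sigma_1=\sigma_2=-1$. On a flat torus with $\tau\ne1$, it applies with $\sigma_1=-\sigma_2=\operatorname{sign}(\tau-1)$.

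\section{Approximation of the solution}\label{sapp}

Fix a compact set $U\subset\Xi$ and a number $L\ge0$. Choose $r>0$ so that, for $\xi\in U$, the discs $B_{3r}(\xi_j)$ are defined, disjoint and contained in $\{V_1V_2>0\}$. Let $\chi\in C_c^\infty(B_{2r})$ be radial, with $\chi=1$ on $B_r$. Near $\xi_j$ we use the coordinate $y=y_{\xi_j}$ and write $\hat\varphi_j=\hat\varphi_{\xi_j}$ and $\chi_j=\chi(y)$.

Let $\zz=(1+|z|^2)^{1/2}$ and $\gamma=\min\{1/4,\tau,1/\tau\}$. We use the spaces $X$ and $Y$ of functions on $\R^2$ with norms
\begin{align*}
\|\phi\|_X&=\|\phi\|_{C^{2,1/2}(B_2)}+\sup_{\varrho\ge1}\varrho^{-1/2}\|\phi(\varrho\,\cdot)\|_{C^{2,1/2}(B_2\setminus B_1)},\\
\|f\|_Y&=\sup_{z}\,\zz^{-7/4}\big(|f(z)|+\zz|\nabla f(z)|\big).
\end{align*}

\paragraph{The ansatz.} The parameters are $\xi\in U$ and $t=(t_1,t_2)\in(0,s]^2$, with $s\le1$ small. The unknown
\[
\omega=(\psi,\phi_1,b_1,\dots,\phi_m,b_m)
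\]
ranges over the closed unit ball $\mathbb B$ of $C^{2,\gamma}(S)\times(X\times\R^2)^m$. For $k=1,2$ and $j\in\J_k$ set
\[
d_k=e^{-L-1/t_k},\qquad h_j(y)=\rho_je^{\hat\varphi_j+a_j\psi},\qquad\de_j=d_k\sqrt{h_j(0)},\qquad p_j=\frac{h_j}{h_j(0)}-1,
\]
\[
\eta_j(y)=\de_j^{3/2}\phi_j(y/\de_j),\qquad v_j=2\log\frac{|y|^2}{\de_j^2+|y|^2}+\eta_j .
\]
We look for a solution $u$, with densities $f_k$, in the form
\begin{equation}\label{ansatz}
u=\Gamma+\psi+\sum_{j=1}^m\frac{\chi_jv_j}{a_j},\qquad f_k=8d_k^2\,V_ke^{\al_ku}.
\end{equation}
The logarithmic singularities cancel, so $u\in C^{2,\gamma}(S)$. The vectors $b_j$ will enter through the Lagrange multipliers. Put
\[
w(z)=\frac8{(1+|z|^2)^2},\qquad w_j(y)=\de_j^{-2}w(y/\de_j),\qquad Q_j=\chi\big[(1+p_j)e^{\eta_j}-1-\eta_j\big].
\]
Our choice of $\de_j$ gives the exact identity
\begin{equation}\label{dens}
f_k\,dv_g=w_j(1+p_j)e^{\eta_j}dy=w_j(1+\eta_j+Q_j)\,dy\qquad\text{in }B_r(\xi_j),\ j\in\J_k .
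\end{equation}
Functions of $y$ are also regarded as functions of $z=y/\de_j$. The norms of $X$ and $Y$ always refer to $z$.

\paragraph{Dependence on $\xi$.} We take the charts $y_q$ to be determined up to $O(2)$, with representatives that are locally smooth in $q$.\footnote{For instance, take the standard conformal charts centered at $q$ of a conformal metric of constant curvature, and normalize them by the unique suitable substitution $y\mapsto ay+by^2$ with $a>0$, $b\in\mathbb C$. Any two normalized charts differ, up to $O(2)$, by $y\mapsto y+cy^3+O(|y|^4)$. As $\operatorname{Re}(cy^2)$ is harmonic and has zero mean on circles, $\varphi_m^*$, $A_k^*$ and $B_k^*$ do not depend on the choice.}
For $\xi$ near a given $\xi^0$, the map $y_{\xi_j}^{-1}\circ y_{\xi_j^0}$ is close to the identity. Interpolating with the identity by a cut-off, we get diffeomorphisms $\Phi_\xi$ of $S$, smooth in $\xi$, such that $y_{\xi_j}\circ\Phi_\xi=y_{\xi_j^0}$ on $B_{2r}(\xi_j^0)$.

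Cover $U$ by finitely many such neighborhoods. Unless otherwise stated, functions on $S$, including $\psi$, are pulled back by $\Phi_\xi$ before we take norms or $\xi$-derivatives. Thus the points and the coordinates $y$ stay fixed, while the metric, the potentials and the regular part of $\Gamma$ vary smoothly with $\xi$.

\paragraph{Orders of magnitude.} Let $F$ be a $C^1$ map of $(t,\xi,\omega)$ into a Banach space. We call $F$ \emph{negligible} if its $C^1$ norm on $(0,s]^2\times U\times\mathbb B$ tends to $0$ as $s\to0$. We write $F=\OO(d_k^\beta)$ if $F$ depends on $t$ only through $d_k$ and
\[
\|F\|+\|d_k\partial_{d_k}F\|+\|\partial_{(\xi,\omega)}F\|\le Cd_k^\beta .
\]
Since $\partial_{t_k}=t_k^{-2}d_k\partial_{d_k}$, \emph{a term $\OO(d_k^\beta)$ with $\beta>0$ is negligible}. For $j\in\J_k$, the ratio $\de_j/d_k$ and its inverse are $\OO(1)$. Hence, when checking such a bound, a derivative that falls on $\de_j$ acts as a bounded multiple of $\de_j\partial_{\de_j}$.

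\begin{lem}\label{est}
Let $k\in\{1,2\}$ and $S_k=S\setminus\bigcup_{j\in\J_k}B_{r/2}(\xi_j)$. In {\rm(a)} and {\rm(b)}, let $j\in\J_k$.
\begin{itemize}
\item[\rm(a)] $\eta_j=\OO(d_k^{1/4})$ in $C^{1,\gamma}(B_{2r})$, and $v_j=\OO(d_k^{1/4})$ in $C^{1,\gamma}(B_{2r}\setminus B_{r/2})$.
\item[\rm(b)] $\chi p_j-\nabla p_j(0)\cdot y=\OO(d_k^{7/4})$ and $Q_j-\chi p_j=\OO(d_k^{5/2})$ in $Y$.
\item[\rm(c)] $V_ke^{\al_ku}-V_ke^{\al_k(\Gamma+\psi)}$ is negligible in $C^{0,\gamma}(S_k)$.
\end{itemize}
\end{lem}

\begin{proof}
We drop the index $j$. On bounded sets, dilation by a positive factor depends in a $C^1$ way on that factor, as an operator $C^{2,1/2}\to C^{1,\gamma}$ or $C^{2,\gamma}\to C^1$. Hence all these maps are $C^1$, and it remains to check the bounds.

(a) The functions $\phi$ and $z\cdot\nabla\phi$ are bounded at $0$, and their gradients are bounded in $C^{0,1/2}(\R^2)$. After the substitution $z=y/\de$, their norms in $C^{1,\gamma}(B_{2r})$ are at most $C\de^{-1-\gamma}\le C\de^{-5/4}$. This gives the bound on $\eta$. On the annulus, $v-\eta=\OO(d_k^2)$.

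(b) Let $F=\chi p-\nabla p(0)\cdot y$. It depends linearly on $p$, which vanishes at $0$ and is $\OO(1)$ in $C^{2,\gamma}$. Both $f=F$ and $f=y\cdot\nabla F$ satisfy
\[
|f|+|y||\nabla f|\le C\min\{|y|,|y|^2\}\le C|y|^{7/4}\qquad\text{on }\R^2 .
\]
Putting $y=\de z$ proves the first estimate. Next,
\[
Q-\chi p=\chi\big[p\,(e^\eta-1)+(e^\eta-1-\eta)\big].
\]
On the support of $\chi$ we have $\zz\le C/\de$. There $\chi$, $p$ and $\eta$ are bounded by $C$, $C\de\zz$ and $C\de^{3/2}\zz^{1/2}$ respectively. These bounds persist after applying $\zz\nabla_z$, or one of the derivatives in the definition of $\OO$, or both. Thus $Q-\chi p$ and its corresponding derivatives are bounded by $C\de^{5/2}\zz^{3/2}$.

(c) Outside all the discs $B_{r/2}(\xi_i)$, this follows from (a). In $B_r(\xi_i)$ with $i\notin\J_k$, the difference is a smooth function of $(\xi,y)$ times
\[
e^{\al_k\psi}\big[\Theta(\de_i,y)e^{-\theta\eta_i/2}-\Theta(0,y)\big],\qquad
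\Theta(\de,y)=(\de^2+|y|^2)^\theta,\quad\theta=-\frac{2\al_k}{a_i}\in\Big\{2\tau,\frac2\tau\Big\}.
\]
The functions $\Theta$ and $\de\partial_\de\Theta$ are smooth on $\R^3\setminus\{0\}$ and homogeneous of degree $2\theta>2\gamma$, so they are locally $C^{0,2\gamma}$ on $\R^3$. Therefore $\Theta(\de,\cdot)-\Theta(0,\cdot)$ and $\de\partial_\de\Theta(\de,\cdot)$ are $O(\de^{2\gamma})$ in $C^0(B_r)$ and $O(1)$ in $C^{0,2\gamma}(B_r)$. By interpolation they are $O(\de^\gamma)$ in $C^{0,\gamma}(B_r)$. Together with (a), this proves (c).
\end{proof}

\section{Variational reduction and proof of the main result}\label{sred}

The linear theory contains no small parameter. It is proved in Appendix A.

\begin{prop}\label{linear}
There is a bounded linear map $T:Y\to X\times\R^2$, commuting with $O(2)$, such that $(\phi,b)=Tf$ satisfies $\Delta\phi+w(\phi+f)=w\,b\cdot z$ in $\R^2$.
\end{prop}

In Appendix B, one application of the contraction principle gives the next result.

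\begin{prop}\label{nonlinear}
For small $s$ there is a negligible map $(t,\xi)\mapsto\omega(t,\xi)\in\mathbb B$ such that, with $c_j=\nabla p_j(0)+\de_j^{1/2}b_j$,
\begin{gather}
\Delta\eta_j+w_j(\eta_j+Q_j)=w_j\,c_j\cdot y\qquad\text{in }\R^2,\label{inner}\\
\Delta_gu+\sum_{k=1}^2\frac{f_k-\bar f_k}{\al_k}=\sum_{j=1}^m\frac1{a_j}\chi_je^{-\hat\varphi_j}w_j\,c_j\cdot y\qquad\text{in }S.\label{proj}
\end{gather}
The function $u=u(t,\xi)$ does not depend on the local choices of $y_{\xi_j}$ and $\Phi_\xi$.
\end{prop}

Thus $u(t,\xi)$ solves \eqref{eq} if all the $c_j$ vanish and the masses $M_k(t,\xi)=\int_Sf_k\,dv_g$ satisfy
\begin{equation}\label{masseq}
M_k(t,\xi)=\la_k\al_k^2,\qquad k=1,2 .
\end{equation}
The following two propositions, proved in Section \ref{sen}, deal with these conditions.

\begin{prop}\label{mass}
The functions $A_k^*$ and $B_k^*$ are smooth on $\Xi$. With $\tilde B_k=B_k^*+(L-\frac12)A_k^*$,
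\[
\frac{t_k}{d_k^2}\big(M_k(t,\xi)-8\pi m_k\big)=A_k^*(\xi)+t_k\tilde B_k(\xi)+R_k(t,\xi),
\]
where $R_k$ is negligible.
\end{prop}

\begin{prop}\label{energy}
Fix $C_0>0$. Let $\xi\mapsto t(\xi)\in(0,s]^2$ be a $C^1$ solution of \eqref{masseq} on the interior of $U$, with $|\nabla t|\le C_0$. Then $E(\xi)=J(u(t(\xi),\xi))$ is $C^1$, and
\[
\nabla E=-32\pi^2\nabla\varphi_m^*+o(1)
\]
uniformly as $s\to0$. If $s$ is small and $\nabla E(\xi)=0$, then $u(t(\xi),\xi)$ solves \eqref{eq}.
\end{prop}

We also use the Poincar\'e--Miranda theorem \cite{M}: a continuous map $P:[s',s]^2\to\R^2$ has a zero if, for $k=1,2$, its component $P_k$ is negative on $\{t_k=s'\}$ and positive on $\{t_k=s\}$.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $U$ be a compact neighborhood of $\DD$ on which \eqref{cond} holds. Then $\sigma_kA_k^*\ge0$ on $U$, with strict inequality on the compact set $U\cap\{\sigma_kB_k^*\le0\}$. We can therefore fix $L$ large and $\kappa>0$ such that
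\[
\sigma_k\tilde B_k\ge2\kappa\quad\text{on }U,\qquad k=1,2.
\]

\emph{The scales.} By Proposition \ref{mass}, system \eqref{masseq} reads $P(t,\xi)=0$, where
\[
P_k=\sigma_k\big(A_k^*+t_k\tilde B_k+R_k\big)-\ep_k\,t_ke^{2L+2/t_k}.
\]
Fix $s_0\le1$ so that $R=(R_1,R_2)$ satisfies $\|\partial_tR\|\le\kappa/2$ on $(0,s_0]^2\times U$. As $R\to0$ when $t\to0$, we also have $|R|\le\kappa|t|/2$. The function $t_ke^{2/t_k}$ is decreasing on $(0,1]$, so
\begin{equation}\label{mono}
(\partial_tP)\nu\cdot\nu\ge\kappa|\nu|^2\qquad\text{for all }\nu\in\R^2 .
\end{equation}
Hence $P(\cdot,\xi)$ has at most one zero in the convex set $(0,s_0]^2$.

Now let $s<s_0$. On the side $t_k=s$ of $(0,s]^2$ we have $P_k\ge\kappa s-\ep_kse^{2L+2/s}$, which is positive when $\ep$ is small. For fixed $\ep$, we have $P_k\to-\infty$ as $t_k\to0$, uniformly in the other variables. The Poincar\'e--Miranda theorem gives a zero $t^\ep(\xi)\in(0,s]^2$.

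Since $s$ was arbitrary, $t^\ep\to0$ uniformly on $U$ as $\ep\to0$. The derivative $\partial_\xi P$ is bounded independently of $\ep$. By \eqref{mono} and the implicit function theorem, $t^\ep$ is $C^1$ in the interior of $U$, and $|\nabla t^\ep|\le C_0$ with $C_0$ independent of $\ep$.

\emph{The points.} Proposition \ref{energy} now provides functions $E_\ep$ with $\nabla E_\ep\to-32\pi^2\nabla\varphi_m^*$ uniformly. After a constant is added on each component of the interior of $U$, the function $-E_\ep/(32\pi^2)$ converges to $\varphi_m^*$ in $C^1_{\rm loc}$. By stability, each compact neighborhood of $\DD$ in the interior of $U$ contains a critical point of $E_\ep$ once $\ep$ is small. Let $\xi^\ep$ be a critical point nearest to $\DD$. Then $\operatorname{dist}(\xi^\ep,\DD)\to0$, and $u_\ep=u(t^\ep(\xi^\ep),\xi^\ep)$ solves \eqref{eq}.

\emph{Concentration.} By \eqref{masseq}, the left side of \eqref{conc} is $f_k$. By Lemma \ref{est}(c), it is $O(d_k^2)$ on $S_k$. In $B_r(\xi_j^\ep)$, $j\in\J_k$, it is given by \eqref{dens}, where $|p_j|\le C|y|$, $\eta_j\to0$ uniformly, and $w_j\,dy$ tends to $8\pi$ times the Dirac mass at $0$. So \eqref{conc} holds along any subsequence on which $\xi^\ep$ converges.
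\end{proof}

\section{The masses and the reduced energy}\label{sen}

\begin{proof}[\bf Proof of Proposition \ref{mass}]
Fix $j\in\J_k$ and drop this index. The function $Z=2/(1+|z|^2)$ satisfies $\Delta Z+wZ=w$. Write \eqref{inner} in the variable $z$, multiply by $Z$ and integrate by parts. There is no boundary term at infinity because $\eta\in X$, and the right side is odd. We get
\[
\int_{\R^2}w(\eta+ZQ)\,dz=0 .
\]
Subtracting this from the integral of \eqref{dens} gives
\begin{align*}
\int_{B_r(\xi_j)}f_k\,dv_g&=\int_{|z|<r/\de}w\,dz+\int_{|z|<r/\de}w(1-Z)p\,dz\\
&\quad+\int_{|z|<r/\de}w(1-Z)(Q-\chi p)\,dz-\int_{|z|>r/\de}w(\eta+ZQ)\,dz .
\end{align*}
We estimate these four integrals for arbitrary $\omega\in\mathbb B$, and substitute $\omega(t,\xi)$ at the end.

The first is $8\pi r^2/(r^2+\de^2)=8\pi-8\pi d_k^2h(0)/r^2+\OO(d_k^4)$. By Lemma \ref{est}(b), the third is $\OO(d_k^{5/2})$. The fourth is $\OO(d_k^3)$, because $\eta=\OO(d_k^{3/2})$ in $X$ and $Q=\OO(d_k)$ in $Y$. In these last two integrals, differentiating the radius $r/\de$ produces boundary terms that obey the same bounds.

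The second integral equals
\[
8d_k^2\int_{B_r}\mathcal K_\de\,(h-h(0))\,dy,\qquad\mathcal K_\de=\frac{|y|^2-\de^2}{(|y|^2+\de^2)^3}.
\]
Let $\hat h$ be $h$ minus its second-order Taylor polynomial at $0$, so that $|\hat h|\le C\|h\|_{C^{2,\gamma}}|y|^{2+\gamma}$. As $\mathcal K_\de$ is radial, we may replace $h-h(0)$ by $\frac14\Delta h(0)|y|^2+\hat h$. We have
\begin{gather*}
\int_{B_r}\mathcal K_\de|y|^2dy=\pi\int_0^{r^2/\de^2}\frac{x(x-1)}{(1+x)^3}\,dx=2\pi\Big(\log\frac r\de-1\Big)+\OO(d_k^2),\\
\int_{B_r}\mathcal K_\de\,\hat h\,dy=\int_{B_r}\frac{\hat h}{|y|^4}\,dy+\OO(d_k^\gamma).
\end{gather*}
The last line uses $|\mathcal K_\de-|y|^{-4}|+|\de\partial_\de\mathcal K_\de|\le C|y|^{-4}\min\{1,\de^2/|y|^2\}$.

Now sum over $j\in\J_k$, and use Lemma \ref{est}(c) on $S'=S\setminus\bigcup_{j\in\J_k}B_r(\xi_j)$. Since $\log(1/\de_j)=L+1/t_k-\frac12\log h_j(0)$, we find
\begin{equation}\label{massAB}
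\frac{t_k}{d_k^2}(M_k-8\pi m_k)=(1+Lt_k)\,\mathsf A(\xi,\psi)+t_k\,\mathsf B(\xi,\psi)+\text{a negligible term},
\end{equation}
where $\mathsf A=4\pi\sum_{j\in\J_k}\Delta h_j(0)$ and
\begin{align*}
\mathsf B={}&-2\pi\sum_{j\in\J_k}\Delta h_j(0)\log h_j(0)-\mathsf A\\
&+\Big\{8\int_{S'}V_ke^{\al_k(\Gamma+\psi)}dv_g+\mathsf A\log r+\sum_{j\in\J_k}\Big(8\int_{B_r}\frac{\hat h_j}{|y|^4}\,dy-\frac{8\pi h_j(0)}{r^2}\Big)\Big\}.
\end{align*}
Both $\mathsf A$ and $\mathsf B$ are smooth in $(\xi,\psi)$, and $\psi(t,\xi)$ is negligible in $C^{2,\gamma}$. Replacing $\psi$ by $0$ thus changes \eqref{massAB} by a negligible term.

Finally, let $\psi=0$. Since $\Delta\hat\varphi_j(0)=-2K(\xi_j)$, we have $\Delta h_j(0)=(\Delta_g\rho_j-2K\rho_j)(\xi_j)$, and so $\mathsf A=A_k^*$. Near $\xi_j$ we have $V_ke^{\al_k\Gamma}dv_g=h_j|y|^{-4}dy$, and
\[
8\int_{B_r\setminus B_\varrho}\frac{h_j}{|y|^4}\,dy=8\pi h_j(0)\Big(\frac1{\varrho^2}-\frac1{r^2}\Big)+4\pi\Delta h_j(0)\log\frac r\varrho+8\int_{B_r\setminus B_\varrho}\frac{\hat h_j}{|y|^4}\,dy .
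\]
Hence the expression in braces is the limit in the definition of $B_k^*$, and $\mathsf B=B_k^*-A_k^*/2$. This proves both the expansion and the smoothness of $A_k^*$ and $B_k^*$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{energy}]
Let $\xi$ move with velocity $\nu=(\nu_1,\dots,\nu_m)$, where $\nu_j\in\R^2$ is read in the chart $y_{\xi_j}$. A dot denotes the resulting derivative at a fixed point of $S$, with $t=t(\xi)$ and without pulling back. The map $\xi\mapsto u\circ\Phi_\xi$ is $C^1$ into $C^1(S)$ and continuous into $C^2(S)$. Hence $\xi\mapsto u$ is $C^1$ into $C^1(S)$, and $E$ is $C^1$. By \eqref{proj} and \eqref{masseq},
\[
\dot E=J'(u)\dot u=-\sum_{j=1}^m\frac1{a_j}\int_{B_{2r}}\chi\,w_j\,(c_j\cdot y)\,\dot u\,dy .
\]
In $B_{2r}(\xi_j)$,
\[
a_ju=-2\log(\de_j^2+|y|^2)+\big[(a_j\Gamma+4\log|y|)+a_j\psi+\eta_j+(\chi-1)v_j\big].
\]
The bracket has bounded first derivatives in $(y,\xi)$, by Lemma \ref{est}(a), Proposition \ref{nonlinear} and the bound $|\nabla t|\le C_0$. Differentiating $y_{\xi_j}(\xi_j)=0$ shows that $\dot y=-\nu_j+O(|y||\nu|)$. Therefore
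\[
a_j\dot u=\frac{4\,y\cdot\nu_j}{\de_j^2+|y|^2}-\frac{4\de_j\dot\de_j}{\de_j^2+|y|^2}+O(|\nu|).
\]
The middle term is radial and does not contribute to $\dot E$. Moreover,
\[
\int_{\R^2}w_j|y|\,dy=O(\de_j),\qquad
\int_{\R^2}w_j\,(c_j\cdot y)\frac{4\,y\cdot\nu_j}{\de_j^2+|y|^2}\,dy=c_j\cdot\nu_j\int_{\R^2}\frac{2|z|^2w}{1+|z|^2}\,dz=8\pi\,c_j\cdot\nu_j .
\]
Inserting $\chi$ in the second integral changes it by $O(\de_j^2|c_j||\nu_j|)$. We conclude that
\begin{equation}\label{dE}
\dot E=-8\pi\sum_{j=1}^m\frac{c_j\cdot\nu_j}{a_j^2}+O\big((d_1+d_2)|c||\nu|\big).
\end{equation}
If $\nabla E(\xi)=0$ and $s$ is small, the choice $\nu=c$ gives $c=0$, so $u$ solves \eqref{eq}. For general $\xi$, Proposition \ref{nonlinear} and \eqref{grad} give
\[
c_j=\nabla\log\rho_j(\xi_j)+a_j\nabla\psi(\xi_j)+\de_j^{1/2}b_j=4\pi a_j^2\nabla_{\xi_j}\varphi_m^*+o(1).
\]
Substituting this in \eqref{dE} proves the formula for $\nabla E$.
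\end{proof}

\section{Proof of Theorem \ref{main0}}\label{szero}

No step of the proof of Theorem \ref{main} requires $\J_2$ to be nonempty. If $\J_2=\varnothing$, then $A_2^*=0$ and $B_2^*=8\int_SV_2e^{-\tau\Gamma}dv_g>0$. Thus \eqref{cond} holds for $k=2$ with $\sigma_2=1$, and that proof applies unchanged. In this case $S_2=S$, so $f_2=O(d_2^2)$ uniformly on $S$. \qed

\medskip
The case $m_1=0$ is treated in the same way.

\section{Appendix A}

\begin{proof}[\bf Proof of Proposition \ref{linear}]
Stereographic projection identifies $\frac12w|dz|^2$ with the metric of the unit sphere, and $\mathcal L=w^{-1}\Delta+1$ with $\frac12(\Delta_{\mathbb S^2}+2)$. The kernel of this operator is spanned by the coordinate functions
\[
Z_0=\frac{1-|z|^2}{1+|z|^2},\qquad Z_i=\frac{2z_i}{1+|z|^2}\quad(i=1,2).
\]
Since $\frac74\cdot\frac98<2$, the space $Y$ embeds in $L^{9/8}(\mathbb S^2)$. Let $\ell=\log(1+|z|^2)$, so that $\mathcal L\ell=\ell+\frac12$ in $\R^2$.

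The matrix of the integrals over $\mathbb S^2$ of $\ell+\frac12,z_1,z_2$ against $Z_0,Z_1,Z_2$ is diagonal by parity. It is invertible, because $z_iZ_i\ge0$, while $Z_0$ has zero mean and $(\ell-\log2)Z_0\le0$. Thus for $f\in Y$ there is a unique $(\mu,b)\in\R\times\R^2$ such that
\[
f_0=b\cdot z-f-\mu\big(\ell+\tfrac12\big)
\]
is orthogonal to the kernel. By the Fredholm alternative and elliptic $L^p$ estimates, $\mathcal L\phi_0=f_0$ has a unique solution $\phi_0\in W^{2,9/8}(\mathbb S^2)\subset C^0(\mathbb S^2)$ orthogonal to the kernel, and
\[
|\mu|+|b|+\|\phi_0\|_\infty\le C\|f\|_Y .
\]
The function $\phi=\phi_0+\mu\ell$ solves the required equation, and $|\phi|\le C\|f\|_Y\zz^{1/2}$.

For $\varrho\ge1$, the equation of $\phi(\varrho\,\cdot)$ on $B_3\setminus B_{1/2}$ has a potential bounded in $C^1$ and a source term of $C^1$ norm at most $C\varrho^{-1/4}\|f\|_Y$. Interior Schauder estimates there, and for $\phi$ on $B_3$, give $\|\phi\|_X\le C\|f\|_Y$. Every step is linear and commutes with $O(2)$.
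\end{proof}

\section{Appendix B}

\begin{proof}[\bf Proof of Proposition \ref{nonlinear}]
Define
\begin{align*}
F_k&=f_k-\sum_{j\in\J_k}\chi_je^{-\hat\varphi_j}w_j(1+\eta_j+Q_j),\\
\mathcal R&=\sum_{k=1}^2\frac{F_k}{\al_k}+\sum_{j=1}^m\frac{e^{-\hat\varphi_j}}{a_j}\big(2\nabla\chi\cdot\nabla v_j+v_j\Delta\chi\big),
\end{align*}
where the $j$-th term of the last sum is supported in $B_{2r}(\xi_j)\setminus B_r(\xi_j)$. Consider the system
\begin{equation}\label{fix}
\psi=\int_SG(\cdot,q)\,\mathcal R(q)\,dv_g(q),\qquad
(\phi_j,b_j)=\de_j^{-3/2}\,T\big(Q_j-\nabla p_j(0)\cdot y\big),
\end{equation}
which we write as $\omega=\mathcal T(t,\xi,\omega)$.

We claim that $\mathcal T$ is negligible. By Lemma \ref{est}(b), its $(\phi_j,b_j)$ component is $\OO(d_k^{1/4})$ for $j\in\J_k$. By \eqref{dens}, $F_k$ vanishes on the discs $B_r(\xi_j)$, $j\in\J_k$. On $S_k$, parts (a) and (c) of the lemma show that $F_k$ is $d_k^2$ times a map into $C^{0,\gamma}$ with bounded $C^1$ norm. The remaining terms of $\mathcal R$ are negligible by (a). So $\mathcal R$ is negligible in $C^{0,\gamma}(S)$. By Schauder theory, the Green operator of $\Phi_\xi^*g$ is bounded from $C^{0,\gamma}(S)$ to $C^{2,\gamma}(S)$ and depends smoothly on $\xi$. This proves the claim.

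For small $s$, therefore, $\mathcal T(t,\xi,\cdot)$ is a contraction of $\mathbb B$ into $\frac12\mathbb B$. Its fixed point $\omega(t,\xi)$ is $C^1$, with
\[
\partial_{(t,\xi)}\omega=(I-\partial_\omega\mathcal T)^{-1}\partial_{(t,\xi)}\mathcal T,
\]
and so it is negligible.

System \eqref{fix} does not involve $\Phi_\xi$, and it is equivariant under orthogonal changes of the charts. For small $s$, the fixed point obtained from one of our finitely many local choices lies in the ball $\mathbb B$ of any overlapping one. By uniqueness, both give the same function $u$.

It remains to check the equations. The second equation in \eqref{fix} gives \eqref{inner} after rescaling. Hence, for $y\ne0$,
\[
\Delta v_j=-w_j+\Delta\eta_j=-w_j(1+\eta_j+Q_j)+w_j\,c_j\cdot y .
\]
Away from the points $\xi_j$, it follows that
\[
\Delta_gu+\sum_{k=1}^2\frac{f_k}{\al_k}-\sum_{j=1}^m\frac1{a_j}\chi_je^{-\hat\varphi_j}w_j\,c_j\cdot y=\Delta_g\Gamma+\Delta_g\psi+\mathcal R .
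\]
The right side is constant, by the first equation in \eqref{fix}. The left side is continuous on $S$, so it is constant everywhere. Each term containing $c_j$ has zero integral by oddness. The constant is therefore $\sum_k\bar f_k/\al_k$, which gives \eqref{proj}.
\end{proof}

\end{document}
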